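# Brownian motion conditioned to have trivial signature collapses at the rate $d^{-N/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brownian loop of step $N$ is Brownian motion in $\mathbb R^d$ conditioned to have trivial signature up to order $N$. Habermann conjectured that, for $d\ge2$, it converges weakly to the zero path as $N\to\infty$. We prove the conjecture and find the exact exponential rate: the loop has diameter $d^{-N/2+O(\sqrt N\log N)}$. The convergence also holds in every $\alpha$-Hölder rough path norm with $\alpha<1/2$, at the exact exponential rate $d^{-(1/2-\alpha)N}$.

## 1. Introduction

Fix $d\ge 2$. Let $T$ be the tensor algebra over $\mathbb R^d$, truncated above degree $N$. The signature of a path $\gamma$ is
$$S(\gamma)_{s,t}=1+\sum_{l=1}^N\int_{s<t_1<\dots<t_l<t}d\gamma_{t_1}\otimes\cdots\otimes d\gamma_{t_l}\in T,$$
with Stratonovich integrals for semimartingales. It lies in the free nilpotent group $G_N$ of step $N$.

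For a standard Brownian motion $B$, the process $S(B)_{0,t}$ is a diffusion on $G_N$ with a smooth transition density. Its bridge from $1$ to $1$ in time one is the signature of a process $X^N$ in $\mathbb R^d$, the **Brownian loop of step $N$**. Thus $X^N$ is $B$ conditioned on $S(B)_{0,1}=1$. For $N=1$ it is the Brownian bridge, and for $N=2$ the Lévy areas are also conditioned to vanish.

### Previous work

Baudoin [1, 2] introduced these loops, showed that they are semimartingales, and studied the differential equations they drive. Habermann conjectured that $X^N$ converges weakly to the zero path ([11, Conjecture 4.1.3], restated in [12]).

In [12] she proved the Gaussian analogue. One-dimensional Brownian motion, conditioned to have vanishing endpoint and $N-1$ vanishing iterated time integrals, tends to zero with fluctuations of order $N^{-1/2}$. The underlying polynomial expansion was found independently by Foster, Lyons and Oberhauser [9], and the fluctuation theory was extended in [8, 13]. Those arguments use the linearity of the constraints. I know of no earlier proof of the conjecture for any $d\ge2$, even for one-time marginals.

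Uniqueness theorems for the signature do not settle the question. Le Jan and Qian [16] show that the signature determines the Brownian path almost surely, which says nothing about one prescribed value. Paths with trivial full signature are tree-like [15, 3], but so is a one-dimensional Brownian bridge run along a random line. Such limits have to be excluded.

### The result

Let $\pi_l$ be the projection of $T$ onto degree $l$, and let $|\cdot|$ be the $\ell^1$ norm in the basis of words. Put
$$\|g\|_k=\max_{1\le l\le k}|\pi_lg|^{1/l},\qquad 
\|X\|_{k,\alpha}=\sup_{0\le s<t\le1}\frac{\|S(X)_{s,t}\|_k}{(t-s)^\alpha}.$$
So $\|X\|_{1,0}$ is the diameter of the path. For $\frac13<\alpha<\frac12$, $\|X\|_{2,\alpha}$ is its homogeneous Hölder rough path norm.

**Theorem 1.** Fix $d\ge2$, $k\ge1$ and $0\le\alpha<\frac12$. There is a constant $C$ such that the following hold for all sufficiently large $N$ and all $\varepsilon>0$.

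**(a)** $\ \mathbb P\big(\|X^N\|_{k,\alpha}>d^{-(1/2-\alpha)N}e^{C\sqrt N\log N}\big)\le e^{-N\log^2N}$.

**(b)** $\ \mathbb P\big(\|X^N\|_{k,\alpha}\le\varepsilon\, d^{-(1/2-\alpha)N}\big)\le C\varepsilon$.

**(c)** $\ \mathbb P\big(|X^N_t|\le\varepsilon\, d^{-N/2}\big)\le C\varepsilon^{\min(t,1-t)}$ whenever $\min(t,1-t)\ge4d^{-N}$.

Moreover, for each fixed $p\ge1$,
$$\big(\mathbb E\|X^N\|_{k,\alpha}^p\big)^{1/p}=d^{-(1/2-\alpha)N+O(\sqrt N\log N)}.$$

In particular, Habermann's conjecture holds for every $d\ge2$, and it holds in the rough path topology. Both $\frac1N\log\sup_t|X^N_t|$ and $\frac1N\log|X^N_t|$, for fixed $t\in(0,1)$, converge in probability to $-\frac12\log d$. The number of constraints is $\dim G_N\asymp d^N/N$. So, as in the Gaussian case, the size of the loop is the number of constraints to the power $-\frac12+o(1)$.

### Outline of the proof

We dilate space by about $d^{N/2}$, and must then show that the loop stays within distance $e^{o(N)}$ of the origin. A Fourier transform in the upper half of the signature turns the conditioning into a random polynomial magnetic field. The field seen from the midpoint of the loop has the same law as the field seen from the origin (§3). It has moderate size (§4), and its top-degree part is nondegenerate (§6).

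It therefore suffices to show that the field is unlikely to look moderate from any distant point. Given a field that does, we construct $2^m$ volume-preserving modifications of it, where $m=d^{N-o(N)}$ (§7). They are almost invisible near the origin, so a Harnack-type inequality (§5) shows that they are not much less likely than the original. Each one writes a prescribed pattern of $m$ signs on the field at the distant point. A single field can display only $2^{o(m)}$ patterns, so the modified fields overlap little, and the original event must be rare. Complex interpolation then passes from the midpoint to other times (§8).

Perturbing a random environment to show that a coincidence is rare is an idea familiar from Wegner's estimate [18].

## 2. Notation and standard facts

Constants $c,C,C_i$ depend only on $d,k,\alpha$, and $N$ is sufficiently large. Put
$$\mathcal E=\exp(N\log^2N).$$
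We write $a\preceq b$ for $a\le\mathcal E^Cb$. Note that $N^{CN}=\mathcal E^{o(1)}$.

### Algebra

See [17] for the following facts. Let $\mathfrak g=\bigoplus_{l=1}^N\mathfrak g_l\subset T$ be the Lie algebra generated by the letters $e_1,\dots,e_d$, and let $G=G_N=\exp\mathfrak g$. The dilation $D_s$ multiplies degree $l$ by $s^l$. Witt's formula gives $d^l/(2l)\le\dim\mathfrak g_l\le d^l/l$, so
$$Q:=\sum_{l=1}^Nl\dim\mathfrak g_l\in[\tfrac12d^N,\,2d^N].$$

Let $\langle\cdot,\cdot\rangle$ be the inner product for which words are orthonormal. For a word $w=e_{i_1}\cdots e_{i_l}$, put $\mathrm{ad}_w=\mathrm{ad}_{e_{i_1}}\cdots\mathrm{ad}_{e_{i_l}}$ and $[w]=\mathrm{ad}_{e_{i_1}}\cdots\mathrm{ad}_{e_{i_{l-1}}}e_{i_l}$. Then
$$\mathrm{Ad}_g=\sum_w\langle w,g\rangle\,\mathrm{ad}_w,\qquad Y=\frac1l\sum_{|w|=l}\langle w,Y\rangle[w]\quad(Y\in\mathfrak g_l).\tag{1}$$
The second identity is Dynkin's formula.

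For $g,h\in G$ we have $\|gh\|_l\le\|g\|_l+\|h\|_l$. Also $\|g^{-1}\|_l=\|g\|_l$, since inversion only reverses words and changes signs. An integer $r$ has $2^{r-1}$ compositions, so $\|\log g\|_l\le2\|g\|_l$ and $\|e^Y\|_l\le2\|Y\|_l$.

Put $V_i\phi(g)=\frac d{ds}\phi(ge^{se_i})|_{s=0}$ and $\nabla=(V_1,\dots,V_d)$, with $|\nabla\phi|^2=\sum_i|V_i\phi|^2$. A smooth function with $\nabla\phi=0$ is constant.

### Polynomials

A *polynomial of degree at most $r\le N$* on $G$ is a function $g\mapsto\langle\phi,g\rangle$, where $\phi\in T$ has degree at most $r$. Since $G$ spans $T$, we identify the function with $\phi$. We write $|\phi|_1$ for the $\ell^1$ norm of its coefficients. By the shuffle formula, if the degrees add up to at most $N$, a product of polynomials is a polynomial and
$$|\phi_1\cdots\phi_r|_1\le N!\,|\phi_1|_1\cdots|\phi_r|_1.\tag{2}$$

We have $V_i\langle we_{i'},\cdot\rangle=\mathbf 1_{i=i'}\langle w,\cdot\rangle$. Hence every $d$-tuple $(\phi_i)$ of polynomials of degree less than $N$ has a unique *primitive* $\Phi$, meaning $\nabla\Phi=(\phi_i)$ and $\Phi(1)=0$. It is $\Phi=\sum_i\phi_i\otimes e_i$, and $|\Phi|_1=\sum_i|\phi_i|_1$.

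We also use the classical inequalities for polynomials in one variable [4], which extend to seminormed spaces by duality. Suppose $\theta$ has degree at most $r$ and is bounded by $1$ on $[-1,1]$. Then:

- $\|\theta'\|\le r^2$ on $[-1,1]$ (Markov);
- $\|\theta(s)\|\le\cosh(r\operatorname{arcosh}|s|)\le(2|s|)^r$ for $|s|\ge1$ (Chebyshev), and in particular $\|\theta(s)\|\le3$ for $|s|\le1+r^{-2}$;
- every coefficient of $\theta$ has norm at most $3^r$.

### The heat kernel

We work with the dilated loop $\Gamma_{s,t}=D_{\sqrt Q}S(X^N)_{s,t}$. Put $H=-\frac Q2\sum_iV_i^2$, and let $p_z$ be the convolution kernel of $e^{-zH}$ for $\operatorname{Re}z>0$. Normalise Haar measure so that $p_1(1)=1$.

The following facts are standard [7, Chapter 4]. Each $p_z$ is a Schwartz function, by Hulanicki's theorem. It satisfies $p_z(g^{-1})=p_z(g)$ and $\overline{p_z}=p_{\bar z}$, and $z\mapsto p_z\in L^2(G)$ is holomorphic. In a unitary representation $\tau$, the operator $\tau(H)$ is nonnegative and essentially self-adjoint on smooth vectors, and $\tau(p_z)=e^{-z\tau(H)}$. For $t>0$,
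$$0\le p_t(g)=t^{-Q/2}p_1(D_{t^{-1/2}}g)\le p_t(1)=t^{-Q/2}.\tag{3}$$
Since $\|p_z\|_2^2=(2\operatorname{Re}z)^{-Q/2}$, differentiation gives
$$\|p_z\|_2=\|\nabla p_z\|_2=1\qquad(\operatorname{Re}z=\tfrac12).\tag{4}$$

Let $0<t-s<1$. By the bridge formula, the law of $(\Gamma_{s,r})_{s\le r\le t}$ has density $p_{1-(t-s)}(\Gamma_{s,t})$ with respect to its unconditioned law. In particular, $\Gamma_{s,t}$ has density $p_{t-s}\,p_{1-(t-s)}$ on $G$.

## 3. The random field

Let $\mathfrak a=\bigoplus_{l>N/2}\mathfrak g_l$. This is an abelian ideal, and $e^Y=1+Y$ for $Y\in\mathfrak a$. Put $A=\exp\mathfrak a$ and $\bar G=G/A=G_{\lfloor N/2\rfloor}$. Choose measures $dY$ on $\mathfrak a$ and $dg$ on $\bar G$ that disintegrate Haar measure on $G$. Let $d\lambda$ be the measure on $\mathfrak a^*$ dual to $dY$.

For $\lambda\in\mathfrak a^*$, let $|\lambda|$ be its dual norm, and put
$$\lambda^g=\lambda\circ\mathrm{Ad}_g,\qquad Z(\lambda)=\lambda|_{\mathfrak g_N}.$$
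Then $(\lambda^g)^h=\lambda^{gh}$. This action factors through $\bar G$, and it preserves both $d\lambda$ and $Z(\lambda)$.

Let $\mathcal H_\lambda$ be the space of functions on $G$ such that $\psi(e^Yg)=e^{\mathrm i\lambda(Y)}\psi(g)$ for $Y\in\mathfrak a$ and $|\psi|\in L^2(\bar G)$. The group acts unitarily on $\mathcal H_\lambda$ by right translation, and $e^Y\in A$ acts as multiplication by $e^{\mathrm i\lambda^g(Y)}$. Write $H_\lambda$ for $H$ in this representation. The operator $e^{-zH_\lambda}$ has kernel
$$K^\lambda_z(g,h)=\int_{\mathfrak a}p_z(g^{-1}e^Yh)e^{\mathrm i\lambda(Y)}dY.$$
In particular,
$$K_t^\lambda(g,g)=F_t(\lambda^g),\qquad\text{where }F_t(\lambda)=\int_{\mathfrak a}p_t(e^Y)e^{\mathrm i\lambda(Y)}dY.\tag{5}$$
The function $F=F_1$ is even and Schwartz. It is nonnegative by (5), and it has integral $p_1(1)=1$. Let $\nu$ be the probability measure $F\,d\lambda$.

Define the partial Fourier transform $\hat\phi(\lambda,g)=\int_{\mathfrak a}e^{-\mathrm i\lambda(Y)}\phi(e^Yg)\,dY$.

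**Lemma 2.** Consider the measure $|\hat p_z(\lambda,g)|^2d\lambda\,dg$ on $\mathfrak a^*\times\bar G$. Its $g$-marginal is the projection to $\bar G$ of the measure with density $|p_z|^2$ on $G$. Both $\lambda$ and $\lambda^g$ have density $F_{2\operatorname{Re}z}$. In particular, both have law $\nu$ when $\operatorname{Re}z=\frac12$.

*Proof.* The first claim is Plancherel's theorem on $\mathfrak a$. The symmetry of $p_z$ gives $\hat p_z(\lambda,g)=K_z^\lambda(g,1)$, so
$$\int|\hat p_z(\lambda,g)|^2dg=K^\lambda_{z+\bar z}(1,1)=F_{2\operatorname{Re}z}(\lambda).$$
A change of variables in $\mathfrak a$ gives $\hat p_z(\lambda^g,g^{-1})=\hat p_z(-\lambda,g)$. The measure is therefore invariant under $(\lambda,g)\mapsto(-\lambda^g,g^{-1})$. Since $F_t$ is even, the claim about $\lambda^g$ follows. ∎

We shall twice use the IMS localisation identity [5]. For a real smooth function $b$ on $\bar G$ and smooth $\psi\in\mathcal H_\lambda$, integration by parts gives
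$$\|\nabla(b\psi)\|^2=\tfrac2Q\operatorname{Re}\langle b^2\psi,H\psi\rangle+\|\psi\nabla b\|^2.\tag{6}$$
In our applications, either $b$ has compact support, or $b$ is polynomial and $\psi$ decays rapidly with all its derivatives.

## 4. The field has moderate size

**Proposition 3.** $\int|\lambda|^4d\nu\preceq1$.

For $Y\in\mathfrak a$ put $\|Y\|_*=(\int\lambda(Y)^4d\nu)^{1/4}$. We first bound this norm on log-signatures of short paths, and then express brackets in terms of such paths. All paths in this section are piecewise linear.

**Lemma 4.** Let $\theta$ be a real polynomial of degree at most $N$, with $\theta(0)=0$ and $\max_{[-r,r]}|\theta|\ge1$. Then the average of $|e^{\mathrm i\theta}-1|^2$ over $[-r,r]$ is at least $cN^{-6}$.

*Proof.* We may take $r=1$. Then $L=\max_{[-1,1]}|\theta'|\ge1$. By Markov's inequality, there is an interval $I\subset[-1,1]$ of length $1/(2N^2)$ on which $L/2\le|\theta'|\le L$. Its image has length $J\ge L/(4N^2)$. Thus
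$$\int_I|e^{\mathrm i\theta}-1|^2\ge L^{-1}\int_{\theta(I)}|e^{\mathrm iy}-1|^2dy\ge cL^{-1}\min(J,J^3)\ge cN^{-6}.\qquad∎$$

**Lemma 5.** Let $\mathcal L$ be the set of log-signatures that lie in $\mathfrak a$ and come from paths of length at most $1$. Then $a:=\sup_{\Lambda\in\mathcal L}\|\Lambda\|_*\le N^{CN}$.

*Proof.* The set $\mathcal L$ is bounded, so $a<\infty$. We may assume $a\ge4\cdot2^N$.

If $\Lambda\in\mathcal L$ and $|s|\le1$, then $D_s\Lambda\in\mathcal L$. Apply Chebyshev's inequality to $s\mapsto D_s\Lambda$. It shows that log-signatures in $\mathfrak a$ of paths of length at most $1+N^{-2}$ have norm at most $3a$. These include $\mathrm{Ad}_{\exp(se_i)}\Lambda$ for $|s|\le1/(2N^2)$. Markov's inequality now gives
$$\|[e_i,\Lambda]\|_*\le6N^4a,\qquad\big\|\partial_sD_s\Lambda|_{s=1}\big\|_*\le N^2a.\tag{7}$$

Choose $\Lambda\in\mathcal L$ with $\|\Lambda\|_*\ge a/2$. On $\mathfrak a^*\times\bar G$ put $P=\lambda^g(\Lambda)$ and $\psi=P^2\hat p_{1/2}$. By Lemma 2, Fourier inversion and (3),
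$$\iint P^4|\hat p_{t/2}|^2=\partial_s^4\,p_t(e^{s\Lambda})\big|_{s=0}=t^{-Q/2}\|D_{t^{-1/2}}\Lambda\|_*^4.$$
Differentiating at $t=1$ and using (7), we obtain
$$\operatorname{Re}\langle P^4\hat p_{1/2},H\hat p_{1/2}\rangle\le(Q/2+2N^2)a^4.$$
Also $V_iP=\lambda^g([e_i,\Lambda])$. So (6), (7) and Hölder's inequality give
$$\|\nabla\psi\|^2\le CN^8a^4.\tag{8}$$

Right translation by the signature of a path of length $L$ moves $\psi$ by at most $L\|\nabla\psi\|$. Hence
$$\big\|(e^{\mathrm i\lambda^g(D_s\Lambda)}-1)\psi\big\|^2\le s^2\|\nabla\psi\|^2.\tag{9}$$
Put $r=2(4/a)^{1/N}\le1$. Wherever $|P|\ge a/4$, Chebyshev's inequality shows that $\theta(s)=\lambda^g(D_s\Lambda)$ satisfies $\max_{[-r,r]}|\theta|\ge1$. Moreover,
$$\|\mathbf 1_{|P|\ge a/4}\,\psi\|^2\ge(a/2)^4-(a/4)^4.$$
Average (9) over $[-r,r]$ and use Lemma 4 and (8). This gives $cN^{-6}a^4\le Cr^2N^8a^4$. Thus $r\ge cN^{-7}$, which is the claim. ∎

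Call a path an *$l$-loop* if its log-signature vanishes in degrees below $l$. Let $\mathcal K_l(L)$ be the absolutely convex hull of the elements $\pi_l\log S(\gamma)$, where $\gamma$ ranges over $l$-loops of length at most $L$.

Nested commutators realise each bracket $[w]$ with length about $2^l$, which is too long for our purpose. Some nontrivial $l$-loops are known to have polynomial length (see [6]), but we need to reach every bracket.

**Lemma 6.** For $2\le l\le N$ there is $L_l\le e^{C\log^2l}$ such that $[w]\in\mathcal K_l(L_l)$ for all words $w$ of length $l$.

*Proof.* Unit squares give $L_2=4$. For $l\ge3$, put $l'=\lfloor l/2\rfloor+1$ and work modulo degrees above $l$. Log-signatures of $l'$-loops then commute, so they add under concatenation.

Let $s_i=2\cos(i\pi/l)$ for $0\le i<2l$. Expanding in exponentials shows that $\sum_i(-1)^is_i^h$ equals $0$ for $0\le h<l$ and $4l$ for $h=l$. Given an $l'$-loop $\gamma$ of length at most $L$, concatenate the paths $s_i\gamma$, traversing those with odd $i$ backwards. The result is an $l$-loop of length at most $4lL$, with log-signature $4l\,\pi_l\log S(\gamma)$. Therefore
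$$\pi_l\log S(\gamma)\in\mathcal K_l(4lL).\tag{10}$$

Next let $v=e_{i_1}\cdots e_{i_r}$, where $r=l-l'$. For $\varepsilon\in\{\pm1\}^r$ put $g_\varepsilon=e^{\varepsilon_1e_{i_1}}\cdots e^{\varepsilon_re_{i_r}}$. Then
$$\mathrm{ad}_v\,\pi_{l'}\log S(\gamma)=2^{-r}\sum_\varepsilon\varepsilon_1\cdots\varepsilon_r\;\pi_l\mathrm{Ad}_{g_\varepsilon}\log S(\gamma).$$
Indeed, the last factor is a polynomial in $\varepsilon$ of degree at most $r$, and the average extracts the coefficient of $\varepsilon_1\cdots\varepsilon_r$.

Each $\mathrm{Ad}_{g_\varepsilon}\log S(\gamma)$ is the log-signature of an $l'$-loop of length at most $L+2r$. By (10), we may take $L_l=4l(L_{l'}+2l)$. This recursion has $O(\log l)$ steps. ∎

*Proof of Proposition 3.* Let $N/2<l\le N$, and let $\gamma$ be an $l$-loop of length at most $L_l$. Then $\Lambda=\log S(\gamma/L_l)\in\mathcal L$. Since $\pi_l\Lambda$ is a coefficient of $s\mapsto D_s\Lambda$, we have $\|\pi_l\Lambda\|_*\le3^Na$. Lemmas 5 and 6 give $\|[w]\|_*\le L_l^l3^Na\preceq1$ for $|w|=l$. By (1),
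$$|\lambda|^4\le\sum_{N/2<|w|\le N}\lambda([w])^4,$$
and the sum has at most $2d^N$ terms. ∎

Fix $C_1$ so that the ball $\mathcal B=\{|\lambda|\le\mathcal E^{C_1}\}$ satisfies
$$\nu(\mathcal B^c)\le\mathcal E^{-10}.\tag{11}$$

## 5. Changing the field

### Cutoff functions

Let $r\ge2$ and $r'=\lfloor r/2\rfloor$. Lift $\bar g\in G_{r'}$ to $\sigma(\bar g)\in G_r$ by extending its logarithm by zero. Every $g\in G_r$, with image $\bar g$, can be written uniquely as
$$g=(1+\xi(g))\,\sigma(\bar g),\qquad\xi(g)\in\textstyle\bigoplus_{r'<l\le r}\mathfrak g_l.$$
Haar measure is $d\xi\,d\bar g$. If $\|\bar g\|_{r'}\le L$ and $L\ge1$, then
$$|V_i\pi_l\xi(g)|\le l^2(13L)^l.\tag{12}$$
To see this, note that
$$1+\xi(ge^{se_i})-\xi(g)=\sigma(\bar g)\,e^{se_i}\,\sigma(\bar ge^{se_i})^{-1}.$$
For $|s|\le1$, the right side has $\|\cdot\|_r$-norm at most $4L+1+4(L+1)\le13L$. Its degree $l$ part is a polynomial of degree at most $l$ in $s$, so Markov's inequality gives (12).

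**Lemma 7.** For every $\ell>0$ there is a real $\chi\in C_c^\infty(\bar G)$ with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2\le1/\ell$, supported in $\{\|h\|_{\lfloor N/2\rfloor}\le N^C\ell\}$.

*Proof.* We construct normalised functions $\chi_r$ on $G_r$ recursively, starting from a fixed bump function on $G_1=\mathbb R^d$. Suppose $\chi_{r'}$ is supported in $\{\|\bar g\|_{r'}\le L\}$, with $L\ge1$.

In orthonormal coordinates on $\mathfrak g_l$, let $\zeta_l$ be the $L^2$-normalised product of copies of one fixed bump function, each rescaled to have support $[-(100L)^l,(100L)^l]$. The partial derivatives of $\zeta_l$ are orthogonal in $L^2$. Hence $\|\partial_v\zeta_l\|_2\le C|v|(100L)^{-l}$ for $v\in\mathfrak g_l$. Put
$$\chi_r(g)=\chi_{r'}(\bar g)\prod_{r'<l\le r}\zeta_l(\pi_l\xi(g)).$$
Since $V_i\xi$ depends only on $\bar g$, (12) gives
$$\|\nabla\chi_r\|_2\le\|\nabla\chi_{r'}\|_2+C\sum_{r'<l\le r}l^2(13/100)^l.$$
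Each $l$ occurs only once in the recursion, so $\|\nabla\chi_r\|_2\le C$.

On the support of $\chi_r$ we have $|\pi_l\xi|\le(100dL)^l$, and hence $\|g\|_r\le(100d+4)L$. There are at most $\log_2N$ steps, so the final radius is at most $N^C$. A dilation finishes the proof. ∎

### A Harnack-type inequality

Given such a $\chi$, define a probability density on $\mathfrak a^*$ by
$$f(\lambda)=\int_{\bar G}\chi(h)^2F(\lambda^h)\,dh.$$
Say that a smooth function $\Phi:G\to\mathbb R$ has *period* $\delta\in\mathfrak a^*$ if $\Phi(e^Yg)=\Phi(g)+\delta(Y)$ for all $Y\in\mathfrak a$ and $g\in G$. Then $\nabla\Phi$ is a function on $\bar G$.

**Lemma 8.** If $\Phi$ has period $\delta$, then for every $\lambda\in\mathfrak a^*$ and $\kappa>0$,
$$f(\lambda)\le e^\kappa\,\frac{f(\lambda+\delta)+f(\lambda-\delta)}2+\frac I\kappa,\qquad I=\frac Q2\int_{\bar G}\big(|\nabla\chi|^2+\chi^2|\nabla\Phi|^2\big)F(\lambda^h)\,dh.$$

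*Proof.* The argument combines (6) with Jensen's inequality, as in the Peierls–Bogoliubov inequality. We may assume $f(\lambda)>0$.

Multiplication by $e^{\pm\mathrm i\Phi}$ maps $\mathcal H_\lambda$ unitarily onto $\mathcal H_{\lambda\pm\delta}$. By (5), the operators
$$\mathcal T_\pm=e^{\pm\mathrm i\Phi}\chi\, e^{-H_\lambda/2}:\mathcal H_\lambda\to\mathcal H_{\lambda\pm\delta}$$
have squared Hilbert–Schmidt norm $f(\lambda)$. On Hilbert–Schmidt operators, left multiplication by $H_{\lambda\pm\delta}$ and right multiplication by $H_\lambda$ are strongly commuting self-adjoint operators. Let $\mu_\pm(dE',dE)$ be their joint spectral measure in the vector $\mathcal T_\pm$. The measure $\mu=\frac12(\mu_++\mu_-)$ has mass $f(\lambda)$.

For finite $L$,
$$\int_{E\le L}e^{E-E'}d\mu_\pm=\big\|e^{-H_{\lambda\pm\delta}/2}\chi\, e^{\pm\mathrm i\Phi}\mathbf 1_{H_\lambda\le L}\big\|_{\rm HS}^2\le f(\lambda\pm\delta).$$
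Letting $L\to\infty$ gives
$$\int e^{E-E'}d\mu\le\tfrac12\big(f(\lambda+\delta)+f(\lambda-\delta)\big).\tag{13}$$

Let $(\psi_i)$ be the image under $e^{-H_\lambda/2}$ of an orthonormal basis of $\mathcal H_\lambda$. These functions are smooth, and $\sum_i|\psi_i(h)|^2=F(\lambda^h)$. We have
$$\int E\,d\mu=\sum_i\operatorname{Re}\langle\chi^2\psi_i,H\psi_i\rangle,$$
which is finite because $\chi e^{-H_\lambda/4}$ is Hilbert–Schmidt. Also
$$\int E'd\mu=\frac Q4\sum_{i,\pm}\|\nabla(e^{\pm\mathrm i\Phi}\chi\psi_i)\|^2=\frac Q2\sum_i\big(\|\nabla(\chi\psi_i)\|^2+\|\chi\psi_i\nabla\Phi\|^2\big),$$
since the cross terms cancel. By (6), $\int(E'-E)\,d\mu=I$.

Jensen's inequality and (13) now give
$$f(\lambda)e^{-I/f(\lambda)}\le\tfrac12\big(f(\lambda+\delta)+f(\lambda-\delta)\big).$$
If $I\le\kappa f(\lambda)$, this proves the claim. Otherwise $f(\lambda)<I/\kappa$. ∎

## 6. The top-degree part of the field is nondegenerate

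From now on put
$$j=\lceil\sqrt N\log N\rceil,\qquad n=\lfloor(N-1)/2\rfloor-jk.$$
Then $n>N/3$ and
$$2jk+1\le N-2n\le2jk+2.\tag{14}$$
Let $M_1=\dim\mathfrak g_n$, $M_2=\dim\mathfrak g_{N-n}$ and $M=\lfloor M_1/4\rfloor$. Witt's formula gives $M_2\ge2M_1$ and $J:=M_1M_2\ge Q/(2N^2)$.

Call $Z\in\mathfrak g_N^*$ *good* if there are $U_1,\dots,U_M\in\mathfrak g_n$ and $Y_1,\dots,Y_M\in\mathfrak g_{N-n}$ such that
$$Z([U_a,Y_b])=\mathbf 1_{a=b},\qquad|U_a|,|Y_a|\le\mathcal E^{C_2}.\tag{15}$$

**Proposition 9.** For a suitable constant $C_2$, we have $\nu(Z(\lambda)\text{ is not good})\le2\mathcal E^{-10}$.

*Proof.* Take Hall's basis of basic commutators [14], ordered compatibly with degree. Let $(u_a)$ and $(v_b)$ be its elements of degrees $n$ and $N-n$. The smaller factor of $v_b$ has degree at most $(N-n)/2<n$, so every $[v_b,u_a]$ is again a basic commutator. The $J$ tensors $[u_a,v_b]$ are therefore linearly independent. They have integer coefficients, so their Gram determinant is at least $1$. Let $\mathcal W$ be their span, and define the $M_1\times M_2$ matrix
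$$\mathbf M(\lambda)=\big(\lambda([u_a,v_b])\big)_{a,b}.$$

*A density bound.* Choose $w$ uniformly from a centred cube of side $\mathcal E^{-1}$ in $\mathcal W$, and put $\delta=\langle w,\cdot\rangle\in\mathfrak a^*$. By the bound on the Gram determinant, $\mathbf M(\delta)$ has Lebesgue density at most $\mathcal E^J$.

Take $\ell=N$ in Lemma 7, so that $\frac Q2\|\nabla\chi\|_2^2\le J$. Let $\Phi=\delta\circ\xi$, where $\xi$ is the coordinate of §5 with $r=N$. This function has period $\delta$. By (12), $\frac Q2|\nabla\Phi|^2\le N^{CN}\mathcal E^{-2}\le1$ on the support of $\chi$.

Let $\mathcal S$ be a Borel set of matrices, and put $\Omega=\mathbf M^{-1}(\mathcal S)$. This set is $G$-invariant, so $\int_\Omega F(\lambda^h)d\lambda=\nu(\Omega)$ for every $h$. Apply Lemma 8 with $\kappa=4J$, integrate over $\Omega$, and average over $\delta$:
$$\nu(\Omega)\le e^{4J}\int f(\lambda)\,\mathbb P\big(\mathbf M(\lambda-\delta)\in\mathcal S\big)\,d\lambda+\tfrac12\nu(\Omega).$$
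Consequently
$$\nu(\mathbf M\in\mathcal S)\le\mathcal E^{2J}\,\mathrm{Leb}(\mathcal S).\tag{16}$$

*Singular values.* On $\mathcal B$, the Frobenius norm of $\mathbf M$ is at most some $L=\mathcal E^C$. Put $\eta=L(\mathcal E^3L)^{-4}$. Call a row *flat* if it is within Euclidean distance $\eta$ of the span of the preceding rows. Let $\mathcal S$ consist of the matrices with Frobenius norm at most $L$ and at least $M_1/2$ flat rows.

Given the preceding rows, a flat row lies in a box with at least $M_2/2$ sides of length $2\eta$ and all other sides of length $2L$. Summing over the possible sets of flat rows,
$$\mathrm{Leb}(\mathcal S)\le2^{M_1}(2L)^J(\eta/L)^{J/4}\le4^J\mathcal E^{-3J}.$$
By (16), $\nu(\mathbf M\in\mathcal S)\le\mathcal E^{-10}$.

Suppose $\lambda\in\mathcal B$ and $\mathbf M(\lambda)\notin\mathcal S$. Then there are $M'\ge M_1/2$ rows that are not flat. By Gram–Schmidt, the singular values of the submatrix they form have product at least $\eta^{M'}$. Each is at most $L$, so at least $M'/2\ge M$ of them are at least $\eta^2/L$. The corresponding singular vectors, rescaled, give (15). Now use (11). ∎

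For each good $Z$, fix the lexicographically least tuple $(U_a,Y_a)$ satisfying (15). The admissible tuples form a compact set given by closed conditions. So the good set is closed, and this choice is a Borel function of $Z$.

## 7. The field does not look moderate from far away

For $g_0\in G$ and $t>0$, define the $\sigma$-compact set
$$\Omega_t(g_0)=\big\{\lambda:\ Z(\lambda)\text{ is good, and }\lambda^g\in\mathcal B\text{ for some }g\in G\text{ with }\|gg_0^{-1}\|_k\le t\big\}.$$

**Proposition 10.** There is a constant $C_3$ such that $\nu(\Omega_1(g_0))\le\mathcal E^{-9}$ whenever $\|g_0\|_k\ge\rho:=e^{C_3j}$.

*Proof.* No other constant in this proof depends on $C_3$. Write $\Omega_t=\Omega_t(g_0)$ and $u=\|g_0\|_k$. Put $m=\binom M2$. By (14), $Qe^{-Cj}\le m\le Q$.

Take $\ell=\sqrt{50Q/m}$ in Lemma 7. There is then $\beta\in[1,e^{Cj}]$ such that
$$\tfrac Q2\|\nabla\chi\|_2^2\le m/100,\qquad\operatorname{supp}\chi\subset\{\|h\|_k\le\beta\}.\tag{17}$$
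Put $t_*=3N^2\beta\le e^{Cj}$. We take $C_3$ large enough that $u\ge t_*$.

**Step 1: a polynomial that separates $1$ from $g_0$.** There is a word $w$, of length $l\in[1,k]$, with $|\langle w,g_0\rangle|\ge(u/d)^l$. Put $y=\langle w,\cdot\rangle/\langle w,g_0\rangle$. Using $\langle w,gh\rangle=\sum_{w=w'w''}\langle w',g\rangle\langle w'',h\rangle$, we obtain, with $\eta=Ct_*/u$,
$$|y(h)|\le\eta\ \text{ if }\|h\|_k\le t_*,\qquad|1-y(g\,\cdot)|_1\le\eta\ \text{ if }\|gg_0^{-1}\|_k\le t_*.$$
For large $C_3$ we have $\eta\le1$. Define
$$q=\sum_{i=j}^{2j}\binom{2j}iy^i(1-y)^{2j-i}.$$
This is an $A$-invariant polynomial of degree at most $2jk$. The sum of the same terms over $0\le i<j$ is $1-q$. Put $\omega=N!\,(8\eta)^j$. By (2),
$$|q|\le\omega\ \text{ on }\operatorname{supp}\chi,\qquad|1-q(g\,\cdot)|_1\le\omega\ \text{ if }\|gg_0^{-1}\|_k\le t_*.\tag{18}$$
Since $j^2\ge\log\mathcal E$, a large choice of $C_3$ makes $\omega$ smaller than any prescribed power of $\mathcal E^{-1}$.

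**Step 2: volume-preserving modifications.** Suppose $Z=Z(\lambda)$ is good. Put
$$P_a(h)=\lambda^h(Y_a),\qquad W_{ab}=[U_a,U_b]\in\mathfrak g_{2n}\subset\mathfrak a,\qquad R=8\mathcal E^{C_1+2C_2}.$$
Then $|\lambda'(W_{ab})|\le R/4$ for every $\lambda'\in\mathcal B$. By (1), $P_a$ is an $A$-invariant polynomial of degree at most $n$. For fixed $Z$, its homogeneous part of degree $s$ depends only on the restriction of $\lambda$ to $\mathfrak g_{N-n+s}$.

For $\varepsilon=(\varepsilon_{ab})_{a<b}\in\{\pm1\}^m$, let $\Phi=\Phi_{\lambda,\varepsilon}$ be the primitive defined by
$$\nabla\Phi=R\,q\sum_{a<b}\varepsilon_{ab}\,P_a\nabla P_b.$$
It has degree at most $2jk+2n\le N-1$. Since $\nabla\Phi$ is $A$-invariant, $\Phi(e^Yg)-\Phi(g)$ does not depend on $g$ when $Y\in\mathfrak a$. So $\Phi$ has period $\delta_\varepsilon(\lambda)=\langle\Phi,\cdot\rangle|_{\mathfrak a}$. Define
$$\Theta_\varepsilon\lambda=\lambda+\delta_\varepsilon(\lambda),\qquad\text{so that}\qquad\Theta_{-\varepsilon}\lambda=\lambda-\delta_\varepsilon(\lambda).$$

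We claim that $\Theta_\varepsilon$ is a measure-preserving bijection of $\{\lambda:Z(\lambda)\text{ is good}\}$. It does not change $Z$, because $\deg\Phi<N$. Fix $Z$. The restriction of $\delta_\varepsilon(\lambda)$ to $\mathfrak g_l$ is determined by $\pi_l\Phi$. Each term of $\pi_l\Phi$ comes from homogeneous parts of $q,P_a,P_b$ whose degrees $i,s,s'$ add up to $l$. Since $i\le2jk$ and $s'\le n$, (14) gives
$$N-n+s\ge l+N-2n-2jk\ge l+1.$$
The same bound holds for $s'$. Thus $\delta_\varepsilon(\lambda)|_{\mathfrak g_l}$ is a polynomial function of the components of $\lambda$ of degree greater than $l$. On each fibre of $Z$, the map $\Theta_\varepsilon$ is therefore unitriangular. It is bijective with Jacobian $1$, and the claim follows by Fubini's theorem.

We have $V_iP_b(h)=\lambda^h([e_i,Y_b])$. So (15) and (18) give $|\nabla\Phi(h)|\preceq\omega|\lambda^h|^2$ on the support of $\chi$. By Proposition 3,
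$$\frac Q2\int_{Z(\lambda)\text{ good}}\int_{\bar G}\chi^2|\nabla\Phi_{\lambda,\varepsilon}|^2F(\lambda^h)\,dh\,d\lambda\le\mathcal E^C\omega^2\le\mathcal E^{-10}\tag{19}$$
when $C_3$ is large.

**Step 3: the signs can be read near $g_0$.** Let $\lambda\in\Omega_{t_*}$. Choose $g$ with $\lambda^g\in\mathcal B$ and $\|gg_0^{-1}\|_k\le t_*$. We claim that
$$\varepsilon_{ab}\,(\Theta_\varepsilon\lambda)^g(W_{ab})>0\qquad\text{for all }a<b.\tag{20}$$

Put $\tilde P_a=P_a(g\,\cdot)$. Its coefficients are the numbers $\lambda^g(\mathrm{ad}_vY_a)$, indexed by words $v$, so $|\tilde P_a|_1\preceq1$. Let $\Psi_{ab}$ be the primitive of $\tilde P_a\nabla\tilde P_b$. By left invariance of $\nabla$, (2) and (18),
$$\Phi(g\,\cdot)-\Phi(g)=R\Big(\sum_{a<b}\varepsilon_{ab}\Psi_{ab}+\Psi'\Big),\qquad|\Psi'|_1\preceq\omega.\tag{21}$$

For $U\in\mathfrak g_n$ put $c_a(U)=Z([U,Y_a])$. Brackets of degree above $N$ vanish, so
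$$\tilde P_a(e^{sU}h)=\tilde P_a(h)+s\,c_a(U).$$
It follows that $h\mapsto\Psi_{ab}(e^{sU}h)-\Psi_{ab}(h)-s\,c_a(U)\tilde P_b(h)$ has zero gradient and is constant. Take $h=e^{tU'}$ with $U'\in\mathfrak g_n$, and compare coefficients of $st$. This gives $\langle\Psi_{ab},UU'\rangle=c_a(U)c_b(U')$. By (15), for $a<b$ and $a'<b'$,
$$\langle\Psi_{ab},W_{a'b'}\rangle=\mathbf 1_{(a,b)=(a',b')}.$$

Now evaluate (21) at $e^{W_{ab}}=1+W_{ab}$. Since $ge^{W_{ab}}=e^{\mathrm{Ad}_gW_{ab}}g$, the left side equals $\delta_\varepsilon(\lambda)(\mathrm{Ad}_gW_{ab})$. Hence
$$(\Theta_\varepsilon\lambda)^g(W_{ab})=\lambda^g(W_{ab})+R\varepsilon_{ab}+R\langle\Psi',W_{ab}\rangle.$$
The first term has absolute value at most $R/4$. So does the last, when $C_3$ is large. This proves (20).

**Step 4: one field displays few sign patterns.** Fix $\lambda'$ with $Z(\lambda')$ good. The elements $W_{ab}$ depend only on $Z(\lambda')$. By (1), as $g$ ranges over all of $G$, the vector $(\lambda'(\mathrm{Ad}_gW_{ab}))_{a<b}\in\mathbb R^m$ stays in the span of the vectors
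$$\big(\lambda'(\mathrm{ad}_vW_{ab})\big)_{a<b},\qquad|v|\le N-2n.$$
This span has dimension at most $\Delta=2d^{N-2n}\le e^{Cj}$.

An arrangement of $m$ hyperplanes cuts $\mathbb R^\Delta$ into at most $\sum_{i\le\Delta}\binom mi\le(m+1)^\Delta$ regions. So the span meets at most $(m+1)^\Delta$ open orthants. By (20), $\lambda'$ belongs to at most $(m+1)^\Delta$ of the $2^m$ sets $\Theta_\varepsilon(\Omega_{t_*})$. Since the maps $\Theta_\varepsilon$ preserve measure and $\int f=1$,
$$\sum_\varepsilon\int_{\Omega_{t_*}}f(\Theta_\varepsilon\lambda)\,d\lambda\le(m+1)^\Delta=e^{o(m)}.\tag{22}$$

**Step 5: iteration.** If $\|h\|_k\le\beta$, the map $\lambda\mapsto\lambda^h$ sends $\Omega_t$ into $\Omega_{t+\beta}$, as one sees by replacing $g$ with $h^{-1}g$. Applying this to $h$ and to $h^{-1}$ gives
$$\nu(\Omega_t)\le\int_{\Omega_{t+\beta}}F(\lambda^h)\,d\lambda\le\nu(\Omega_{t+2\beta})\qquad(h\in\operatorname{supp}\chi).$$

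Let $t+\beta\le t_*$. For each $\lambda\in\Omega_{t+\beta}$, apply Lemma 8 with $\Phi=\Phi_{\lambda,\varepsilon}$ and $\kappa=m/10$. Average over $\varepsilon$ and integrate over $\lambda$. By (17), (19) and (22),
$$\nu(\Omega_t)\le\int_{\Omega_{t+\beta}}f\le e^{m/10}2^{-m}e^{o(m)}+\tfrac1{10}\nu(\Omega_{t+2\beta})+\mathcal E^{-10}\le\tfrac1{10}\nu(\Omega_{t+2\beta})+2\mathcal E^{-10}.$$
Starting from $t=1$, we may iterate this $N^2$ times. Thus $\nu(\Omega_1)\le10^{-N^2}+3\mathcal E^{-10}\le\mathcal E^{-9}$. ∎

**Corollary 11.** For every $z$ with $\operatorname{Re}z=\frac12$,
$$\int_{\rho\le\|g\|_k\le Q^3}|p_z(g)|^2dg\le\mathcal E^{-8}.$$

*Proof.* The formula $\|gg_0^{-1}\|_k$ defines a homogeneous right-invariant metric on the fixed group $G_k$. By volume comparison, the region $\{\rho\le\|g\|_k\le Q^3\}$ is covered by at most $Q^C$ unit balls with centres $g_0$ in the region.

Sample $(\lambda,g)$ as in Lemma 2. If $g$ lies in the region, then $Z(\lambda)$ is not good, or $\lambda^g\notin\mathcal B$, or $\lambda\in\Omega_1(g_0)$ for one of the centres. Both $\lambda$ and $\lambda^g$ have law $\nu$. By (11) and Propositions 9 and 10, the total probability is at most $3\mathcal E^{-10}+Q^C\mathcal E^{-9}$. ∎

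## 8. Proof of Theorem 1

The case $z=\frac12$ of Corollary 11 concerns the midpoint of the loop. The other values of $z$ let us reach other times.

**Lemma 12.** Let $\varphi(g)=\langle\tau(g)v,v'\rangle$ be a nonnegative matrix coefficient of a unitary representation $\tau$ of $G$, with $\|v\|\|v'\|\le L$ and $L\ge1$. Suppose that $\int\varphi|p_z|^2\le\eta\le1$ whenever $\operatorname{Re}z=\frac12$. Then
$$\int\varphi\,p_t\,p_{1-t}\le2L\eta^t\qquad(2/Q\le t\le\tfrac12).$$

*Proof.* The function $\Xi(z)=\int\varphi\,p_z\,p_{1-z}$ is holomorphic for $0<\operatorname{Re}z<1$. By Cauchy–Schwarz, it is bounded on closed substrips. On $\operatorname{Re}z=\frac12$ we have $p_{1-z}=\overline{p_z}$, so $|\Xi(z)|\le\eta$.

The function $p_{1-z}=p_{(1-z)/2}*p_{(1-z)/2}$ is a coefficient of the regular representation. The norms of its two vectors have product $(1-\operatorname{Re}z)^{-Q/2}$. So $\varphi\,p_{1-z}$ is a coefficient of the tensor product of $\tau$ with the regular representation, in which $p_z$ acts as a contraction. On $\operatorname{Re}z=1/Q$ this gives
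$$|\Xi(z)|\le L(1-1/Q)^{-Q/2}\le2L.$$
The three-lines theorem finishes the proof, since $(t-1/Q)/(\frac12-1/Q)\ge t$. ∎

**Long increments.** In $G_k$, put $\mathcal V=\{\|v\|_k\le\frac14\}$ and $\mathcal U=\{\frac34\le\|g\|_k\le\frac94\}$. Define
$$\varphi(g)=\frac1{\operatorname{vol}\mathcal V}\int_{\mathcal V}\mathbf 1_{\mathcal U}(vg)\,dv.$$
This is a coefficient of the regular representation of $G_k$, and it does not depend on $N$. It takes values in $[0,1]$, equals $1$ on $\{1\le\|g\|_k\le2\}$, and vanishes outside $\{\frac12\le\|g\|_k\le\frac52\}$.

Apply Corollary 11 and Lemma 12 to the pullback to $G$ of $\varphi\circ D_{1/u}$, for each of the $O(N)$ values $u=2\rho,4\rho,8\rho,\dots$ not exceeding $Q^2$. Since $\Gamma_{s,t}$ has density $p_{t-s}\,p_{1-(t-s)}$, we obtain
$$\mathbb P\big(2\rho\le\|\Gamma_{s,t}\|_k\le Q^2\big)\le CN\mathcal E^{-2}\qquad(\tfrac14\le t-s\le\tfrac34).\tag{23}$$

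**Short increments.** By (3), on any time interval of length $2/Q$, the law of the increments of $\Gamma$ has density at most $(1-2/Q)^{-Q/2}\le4$ with respect to the unconditioned law. After multiplying time by $Q$, the latter is the law of the signature of standard Brownian motion on $[0,2]$. Its $\alpha$-Hölder norm up to the fixed level $k$ has Gaussian tails [10, Chapters 9 and 13]. Hence
$$\Upsilon:=\sup_{0<t-s\le1/Q}\frac{\|\Gamma_{s,t}\|_k}{(Q(t-s))^\alpha}\qquad\text{satisfies}\qquad\mathbb P(\Upsilon>r)\le CQe^{-cr^2}.\tag{24}$$
By subadditivity, $\|\Gamma_{s,t}\|_k\le Q\Upsilon$ for all $s<t$.

**Proof of (a).** Every $\Gamma_{0,t}$ is a product of at most two increments of duration in $[\frac14,\frac34]$, or their inverses. For $t<\frac14$ use $\Gamma_{0,1/2}\Gamma_{t,1/2}^{-1}$, and for $t>\frac34$ use $\Gamma_{0,1/2}\Gamma_{1/2,t}$.

Apply (23) to these increments at all times $t=i/Q$, and apply (24) with $r=N$. On the event $\Upsilon\le N$, no increment has norm above $Q^2$. So, outside an event of probability at most
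$$CQN\mathcal E^{-2}+CQe^{-cN^2}\le\mathcal E^{-1},$$
we have $\Upsilon\le N$ and $\|\Gamma_{0,i/Q}\|_k\le4\rho$ for all $i$.

In that case $\|\Gamma_{s,t}\|_k\le8\rho+2N\le10\rho$ for all $s<t$. Using this bound when $t-s>1/Q$, and $\Upsilon\le N$ otherwise, we get $\|\Gamma_{s,t}\|_k\le10\rho\,(Q(t-s))^\alpha$. Undoing the dilation gives
$$\|X^N\|_{k,\alpha}\le10\rho\,Q^{\alpha-1/2}.$$
Since $Q\asymp d^N$ and $\rho=e^{O(\sqrt N\log N)}$, this proves (a).

**Proof of (b).** We have $\|X^N\|_{k,\alpha}\ge Q^{\alpha-1/2}|\langle e_1,\Gamma_{0,1/Q}\rangle|$. The variable $\langle e_1,\Gamma_{0,1/Q}\rangle$ has density at most four times the standard Gaussian density.

**Proof of (c).** We may assume $\varepsilon\le\frac12$. Put $x(g)=\langle e_1,g\rangle$ and $\varphi(x)=(1-|x|/(2\varepsilon))_+$. The function $\varphi$ is positive definite on $\mathbb R$, and $x$ is a homomorphism. So $\varphi\circ x$ is a matrix coefficient with $L=1$.

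Let $\phi$ be the odd antiderivative of $\varphi$, so that $|\phi|\le\varepsilon$. For $\operatorname{Re}z=\frac12$, integration by parts and (4) give
$$\int\varphi(x)|p_z|^2=-\int\phi(x)\,V_1|p_z|^2\le2\varepsilon.$$
Since $4d^{-N}\ge2/Q$, Lemma 12 yields
$$\mathbb P\big(|x(\Gamma_{0,t})|\le\varepsilon\big)\le4(2\varepsilon)^{\min(t,1-t)}.$$
Undoing the dilation proves (c).

**Moments.** The lower bound follows from (b). For the upper bound, note that $\|X^N\|_{k,\alpha}\le Q\Upsilon$ always. By (24) and Cauchy–Schwarz, the exceptional event in (a) contributes at most $C_p(QN)^p\mathcal E^{-1/2}$ to the $p$-th moment. This is smaller than any fixed power of $d^{-N}$. The proof of Theorem 1 is complete. ∎

The theorem leaves a factor $e^{O(\sqrt N\log N)}$ between the upper and lower bounds. I do not know whether $d^{N/2}X^N_t$ is tight for fixed $t$, or whether there is a limit law for the fluctuations.
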